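\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\vM}{\vec{\mathcal{M}}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}

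\title[The strength of the completeness of GL]{The exact consistency strength of the completeness of $\GL$ for the filter sequence of normal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every model with measurable cardinals of all finite Mitchell orders has a generic extension in which the provability logic $\GL$ is complete for the filter sequence of normal measures. The hypothesis is optimal, so this answers a question of Golshani and Zoghifard. The same forcing realizes any well-founded order $S$ of size at most $\kappa$ as the Mitchell order on $\kappa$, starting from a model of GCH in which that order is linear of length at least the rank of $S$.
\end{abstract}
\maketitle

\section{Introduction}

The G\"odel-L\"ob logic $\GL$ is the modal logic of formal provability. By a theorem of Segerberg \cite{segerberg}, it is also the logic of finite transitive irreflexive Kripke frames. In 1990, Blass \cite{blass} studied set-theoretic interpretations of $\GL$ in which every ordinal $\eta$ carries a filter, and $\Box\varphi$ holds at $\eta$ when $\varphi$ holds almost everywhere below $\eta$. He proved completeness for the end-segment filters in ZFC, and for the club filters from square principles. He left open the case of the sequence $\vM=\langle\mathcal M_\eta:\eta\in On\rangle$, where
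\[
\mathcal M_\eta=\{A\subseteq\eta: A\text{ belongs to every normal measure on }\eta\}.
\]
As he observed, completeness for $\vM$ implies that for every $n<\omega$ some cardinal $\kappa$ has Mitchell order $o(\kappa)\geq n$.

Golshani and Zoghifard \cite{gz} proved that $\GL$ is consistently complete for $\vM$. They force over a core model with infinitely many strong cardinals (partial strongness is enough), using a theorem of Ben-Neria \cite{omer2} which needs extenders overlapping measurable cardinals. They asked for the exact consistency strength. Since then, Aguilera and Stepanov \cite{as} have announced a completeness theorem in this semantics for the stronger logic $\mathbf{GL.3}$, and Golshani \cite{golshani} has used sequences of measures to force completeness for a different semantics, that of the derived topologies on ordinals. As far as we know, the upper bound of \cite{gz} has not been lowered.

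In this paper we show that the necessary condition of Blass suffices, and that nothing else need be assumed about the ground model.

\begin{theorem}\label{main}
Assume that for every $n<\omega$ there is a cardinal $\kappa$ with $o(\kappa)\geq n$. Then $\GL$ is complete with respect to $\vM$ in a set generic extension of the universe. If GCH holds, the extension preserves cofinalities and GCH.
\end{theorem}

\begin{corollary}\label{equi}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item $\GL$ is complete with respect to $\vM$.
\item For every $n<\omega$ there is a cardinal $\kappa$ with $o(\kappa)\geq n$.
\end{enumerate}
\end{corollary}

For the topology $\tau_M$ associated with $\vM$, we get completeness at the least possible ordinal.

\begin{corollary}\label{top}
For $0<n<\omega$ let $\kappa_n$ be the least cardinal with $o(\kappa_n)\geq n$ in the ground model. In the extension of Theorem \ref{main}, $\GL$ is complete for the ordinal space $(\alpha,\tau_M)$ if and only if $\alpha\geq\sup_n\kappa_n$.
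\end{corollary}

The proof rests on a result about the Mitchell order $\lhd(\kappa)$ on the normal measures on $\kappa$. Ben-Neria \cite{omer1} realized the \emph{tame} orders as $\lhd(\kappa)$ from less than $o(\kappa)=\kappa^+$. For the other orders, beginning with the disjoint union $R_{2,2}$ of two chains of length two, he used overlapping extenders \cite{omer2}. The trees used in \cite{gz} contain $R_{2,2}$. We show that measures suffice for all of these orders.

\begin{theorem}\label{mitchellthm}
Assume GCH, and let $\kappa$ be a measurable cardinal such that $\lhd(\kappa)$ is linear. Let $S$ be a well-founded order with $|S|\leq\kappa$ and $\rk(S)\leq o(\kappa)$. Then $\lhd(\kappa)\simeq S$ in a cofinality preserving generic extension.
\end{theorem}

\begin{remark}
GCH and linearity hold in Mitchell's inner models \cite{mitchell,mitchell2}, and $\lhd(\kappa)\simeq S$ implies $o(\kappa)=\rk(S)$. Thus, for example, the existence of $\kappa$ with $\lhd(\kappa)\simeq R_{2,2}$ is equiconsistent with the existence of a cardinal of Mitchell order $2$.
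\end{remark}

We also show that, relative to the hypothesis of Theorem \ref{main}, any consistent normal extension of $\GL$ with the finite model property can be the logic of $\vM$ (Theorem \ref{logics}).

Several ideas come from earlier work. Nonstationary support and clubs which code themselves are due to Friedman and Magidor \cite{fm}, and were applied to the Mitchell order in \cite{omer1,omer2}. Cummings \cite{cummings} and Witzany \cite{witzany} controlled the Mitchell order through the part of the generic that an ultrapower contains. Witzany obtained in this way embeddings of arbitrary well-founded orders of size at most $\kappa^+$ into $\lhd(\kappa)$. An embedding is not enough for us, since $\Box$ refers to all normal measures. For the analysis of all normal measures of an extension without core models, we follow the approach of \cite{ach,kaplan,akp}.

Section \ref{prelim} contains the background and the general facts about our iterations. In Section \ref{split} we produce stationary sets on which all normal ultrapowers agree, and in Section \ref{order} we use them to prove Theorem \ref{mitchellthm}. Theorem \ref{main} and its corollaries are proved in Section \ref{complete}. Section \ref{ext} treats extensions of $\GL$, and Section \ref{concl} discusses strong completeness and an open question.

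\section{Some preliminaries}\label{prelim}

\subsection{Background from provability logic}

We use countably many propositional variables. $\GL$ is the least normal modal logic containing $\Box(\Box p\to p)\to\Box p$. A \emph{$\GL$-frame} is a transitive and conversely well-founded Kripke frame.

\begin{proposition}[Segerberg \cite{segerberg}]\label{seg}
The theorems of $\GL$ are valid in all $\GL$-frames. Every other formula fails in some finite $\GL$-frame.
\end{proposition}

Orders are strict partial orders. We regard a well-founded order $S$ as a $\GL$-frame in which $x$ sees $y$ iff $y<x$. The rank of a point $s$ is $\rk_S(s)$, and $\rk(S)=\sup_{s\in S}(\rk_S(s)+1)$. We write $S^+$ for $S$ with a new greatest element, the \emph{root}. Every rooted $\GL$-frame has this form.

A map $\pi$ between frames is a \emph{bounded morphism} if, for every $x$, it maps the set of points seen by $x$ onto the set of points seen by $\pi(x)$. If a valuation is pulled back along $\pi$, then $x$ and $\pi(x)$ satisfy the same formulas.

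A valuation $\nu$ on $\vM$ assigns a class of ordinals to each variable. It extends to all formulas by the Boolean rules and
\[
\nu(\Box\varphi)=\{\eta:\nu(\varphi)\cap\eta\in\mathcal M_\eta\}.
\]
Thus $\nu(\lozenge\varphi)=d(\nu(\varphi))$, where
\[
d(A)=\{\eta: A\cap\eta\text{ belongs to some normal measure on }\eta\}.
\]
Truth at $\eta$ depends only on the restriction of $\nu$ to $\eta+1$. The \emph{logic of $\vM$} is the set of formulas which hold at all ordinals under all valuations. It contains $\GL$ by \cite{blass}, and completeness means that it equals $\GL$. The topology $\tau_M$ is the one whose derived set operator is $d$; see \cite{bg,gz}.

\subsection{Background from set theory}

For a normal measure $U$ on $\kappa$, let $j_U:V\to M_U$ be the ultrapower embedding. The Mitchell order is given by $W\lhd U$ iff $W\in M_U$. It is a well-founded order \cite{mitchell}. We write $o(U)$ for the rank of $U$ and put $o(\kappa)=\rk(\lhd(\kappa))$, so that $o(\kappa)=0$ when $\kappa$ is not measurable.

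The model $M_U$ is closed under $\kappa$-sequences. Its normal measures on $\kappa$ are exactly the $W\lhd U$, and it computes their ultrapowers of $V_\kappa$ correctly. In particular it computes $\lhd$ between them correctly, $o(\kappa)^{M_U}=o(U)$, and
\begin{equation}\label{down}
W\lhd U\quad\Longrightarrow\quad\mathcal P(\kappa^+)\cap M_W\subseteq M_U .
\end{equation}

For an ordinal $\kappa$, let $\FF_\kappa$ be the frame $\lhd(\kappa)^+$, whose root we identify with $\kappa$. For a class $A$ of ordinals set
\[
\widehat A=\{U\in\lhd(\kappa):A\cap\kappa\in U\}\cup(A\cap\{\kappa\}).
\]
We call such subsets of $\FF_\kappa$ \emph{induced}. They separate points, and are closed under complements and under unions of fewer than $\kappa$ sets. The next lemma is implicit in \cite{blass,gz}.

\begin{lemma}\label{truth}
Let $\nu$ be a valuation on $\vM$, and define a valuation on $\FF_\kappa$ by $\hat\nu(p)=\widehat{\nu(p)}$. Then $\hat\nu(\varphi)=\widehat{\nu(\varphi)}$ for every formula $\varphi$.
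\end{lemma}

\begin{proof}
The map $A\mapsto\widehat A$ respects the Boolean operations. We have $\kappa\in d(A)$ iff some measure belongs to $\widehat A$. By \L o\'s's theorem, $d(A)\cap\kappa\in U$ iff $A\cap\kappa$ belongs to a normal measure of $M_U$, that is, iff some $W\lhd U$ belongs to $\widehat A$.
\end{proof}

In particular $\lozenge^n\top$ holds at $\kappa$ iff $o(\kappa)\geq n$.

\begin{definition}
A cardinal $\kappa$ \emph{represents} a well-founded order $S$ if there are a surjective bounded morphism $\pi:\lhd(\kappa)\to S$ and a function $\ell$ on $\kappa$ such that $\{\alpha:\ell(\alpha)=\pi(U)\}\in U$ for every normal measure $U$ on $\kappa$.
\end{definition}

\begin{lemma}\label{criterion}
Suppose $\kappa$ represents $S$, and a set $\Sigma$ of formulas holds at a point of $S$ under some valuation. Then $\Sigma$ holds at an ordinal below $\kappa$ under some valuation on $\vM$.
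\end{lemma}

\begin{proof}
Let $\Sigma$ hold at $\pi(U)$ under $v$, and put $\nu(p)=\{\alpha<\kappa:\ell(\alpha)\in v(p)\}$. On $\lhd(\kappa)$, the valuation $\hat\nu$ is the pullback of $v$ along $\pi$, so $U$ satisfies $\Sigma$. By Lemma \ref{truth}, $\nu(\varphi)\cap\kappa\in U$ for all $\varphi\in\Sigma$. These countably many sets have a common element.
\end{proof}

In forcing, $q\leq p$ means that $q$ is stronger, and \emph{$\alpha$-closed} means that descending sequences of length less than $\alpha$ have lower bounds. We use the following case of the gap forcing theorem.

\begin{theorem}[Hamkins \cite{hamkins}]\label{gap}
Let $G$ be generic for $\PP*\dot\QQ$, where $\PP$ is nontrivial, $|\PP|<\delta$, and $\dot\QQ$ is forced to be $\delta^+$-closed. Let $W$ be a normal measure on some $\kappa>\delta$ in $V[G]$, and write its ultrapower embedding as $j_W:V[G]\to\bar M[j_W(G)]$, with $j_W\res V:V\to\bar M$. Then $\bar M=V\cap\bar M[j_W(G)]$ and $W\cap V\in V$.
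\end{theorem}

\subsection{Iterations with nonstationary support}

The lemmas of this subsection are versions of known arguments \cite{fm,omer2,kaplan,akp}. We give proofs because we need them over an arbitrary ground model. Fix an infinite regular cardinal $\gamma$, and let $I$ be the class of inaccessible cardinals above $\gamma$.

\begin{definition}
A \emph{$\gamma$-iteration} is an iteration $\langle\PP_\alpha,\dot\QQ_\beta:\alpha\leq\Omega,\ \beta<\Omega\rangle$ such that:
\begin{enumerate}
\item $\QQ_0=\Add(\gamma,1)$, and $\dot\QQ_\beta$ is trivial for $\beta\notin I\cup\{0\}$;
\item for $\beta\in I$, $\dot\QQ_\beta$ is forced to be a $\beta$-closed poset contained in $H(\beta^+)$, possibly trivial;
\item the conditions are the sequences $p$ such that $\supp(p)\cap\lambda$ is nonstationary in $\lambda$ for every $\lambda\in I$.
\end{enumerate}
\end{definition}

Stages from $\Omega$ on are regarded as trivial. We use names of minimal rank, so $\PP_\beta\in V_\lambda$ whenever $\beta<\lambda\in I$. Since the nonstationary ideal on $\lambda$ is $\lambda$-complete, lower bounds can be taken coordinatewise. Hence $\PP_\Omega$ is $\gamma$-closed, and its quotient by $\PP_{\beta+1}$ is $\lambda$-closed for the least $\lambda\in I$ above $\beta$. In particular Theorem \ref{gap} applies, with $\delta=(2^\gamma)^+$, to every measurable $\kappa>\gamma$ of the extension.

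We write $G_\alpha$ for the generic for $\PP_\alpha$, $g_\alpha$ for the generic at stage $\alpha$, and $V^*=V[G_\Omega]$. If $r\in\PP_{\xi+1}$ and $r\leq q\res(\xi+1)$, then $r\cat q$ agrees with $r$ up to $\xi$ and with $q$ above $\xi$. A filter containing $r$ and $q$ contains $r\cat q$.

\begin{lemma}\label{fusion}
Let $\kappa\in I$, $p\in\PP_\kappa$, and let $D_i\subseteq\PP_\kappa$ be dense open for $i<\kappa$. There are $q\leq p$ and an increasing continuous sequence $\langle\xi_i:i<\kappa\rangle$ in $\kappa$ such that, for every $i$, the set
\[
D_i'=\{r\leq q\res(\xi_i+1): r\cat q\in D_i\}
\]
is dense below $q\res(\xi_i+1)$ in $\PP_{\xi_i+1}$.
\end{lemma}

\begin{proof}
We build descending conditions $p_k\leq p$, ordinals $\xi_k\notin\supp(p_k)$, and decreasing clubs $C_k$ disjoint from $\supp(p_k)$. For $i<k$ we require $\xi_k\in C_i$ and $p_k\res(\xi_i+1)=p_i\res(\xi_i+1)$.

At step $k$ we first choose $\xi_k$ and a condition $p_k'$. Let $p'_0=p$, and take $\xi_0>\gamma$ outside $\supp(p)$. If $k=i+1$, let $p_k'=p_i$ and take $\xi_k\in C_i$ above $\xi_i$. If $k$ is a limit, let $\xi_k=\sup_{i<k}\xi_i$, which belongs to all earlier $C_i$. Let $p_k'$ be $\bigcup_{i<k}p_i\res(\xi_i+1)$ below $\xi_k$, trivial at $\xi_k$, and a coordinatewise lower bound of the $p_i$ above $\xi_k$. Its support misses the club $\{\xi_i:i<k\}$ of $\xi_k$, and above $\xi_k$ it is a union of at most $\xi_k$ supports. So $p_k'$ is a condition.

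Next take a maximal antichain $A$ below $p_k'\res(\xi_k+1)$ such that each $r\in A$ is the restriction of some $t_r\leq p_k'$ in $D_k$. Let $p_k$ agree with $p'_k$ up to $\xi_k$, and above $\xi_k$ let it be the mixture of the $t_r$ along $A$. This is a condition, since $|A|$ is less than every member of $I$ above $\xi_k$. We have $r\cat p_k\in D_k$ for all $r\in A$. Now choose $C_k$.

Finally let $q=\bigcup_{i<\kappa}p_i\res(\xi_i+1)$. Its support misses $\{\xi_i:i<\kappa\}$, and $q\leq p_i$ for all $i$.
\end{proof}

\begin{lemma}\label{basic}
Let $\kappa\in I$. The following hold in $V[G_\kappa]$.
\begin{enumerate}
\item[(a)] $\kappa$ is inaccessible, $\kappa^+$ is preserved, and every subset of $\kappa$ has a name in $H(\kappa^+)^V$.
\item[(b)] For every $f:\kappa\to On$ there are a function $\Phi\in V$ and a club $C\in V$ of $\kappa$ such that $f(\alpha)\in\Phi(\alpha)$ and $V\models|\Phi(\alpha)|\leq2^\alpha$ for all $\alpha\in C\cap I$.
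\item[(c)] Every stationary subset of $\{\delta<\kappa^+:\cf\delta=\kappa\}$ from $V$ is still stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a name for $f:\kappa\to On$, let $D_i$ be the set of conditions deciding $f(i)$. By density some $q\in G_\kappa$ is as in Lemma \ref{fusion}. Choose in $V$ maximal antichains $A_i\subseteq D_i'$ below $q\res(\xi_i+1)$, and let $\Phi(i)$ be the set of values of $f(i)$ decided by the conditions $r\cat q$, $r\in A_i$. Then $f(i)\in\Phi(i)$ and $|\Phi(i)|<\kappa$, so $\kappa$ and $\kappa^+$ remain regular. By the closure of the quotients, $\kappa$ remains a strong limit. If $f:\kappa\to2$, the $\kappa$ many conditions $r\cat q$ give a name for $f$ in $H(\kappa^+)$. This proves (a).

By (a), for $\alpha\in I$ the poset $\PP_{\alpha+1}$ has a dense subset of size at most $2^\alpha$. So (b) holds with $C=\{i:\xi_i=i\}$.

For (c), let $E$ be such a stationary set and let $p$ force that $\dot C$ is a club in $\kappa^+$. Take $\mathcal N\prec H(\theta)$ of size $\kappa$, with $\theta$ large, which contains the relevant objects, is closed under sequences of length less than $\kappa$, and satisfies $\delta=\mathcal N\cap\kappa^+\in E$. Let $\langle\delta_i:i<\kappa\rangle$ be cofinal in $\delta$, and let $D_i\in\mathcal N$ be the set of conditions deciding $\min(\dot C\setminus\delta_i)$. Carry out each step of the proof of Lemma \ref{fusion} inside $\mathcal N$. Then $p_i$ forces $\min(\dot C\setminus\delta_i)$ into a set of size less than $\kappa$ which belongs to $\mathcal N$, hence below $\delta$. So $q\Vdash\delta\in\dot C$.
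\end{proof}

\begin{lemma}\label{gch}
Assume GCH. Suppose that for $\beta\in I$, $\dot\QQ_\beta$ is forced to preserve $\beta^+$ and the equality $2^\beta=\beta^+$. Then $\PP_\Omega$ preserves cofinalities and GCH.
\end{lemma}

\begin{proof}
Let $\mu$ be an infinite cardinal. If no member of $I$ is $\leq\mu$, then all $\mu$-sequences of ordinals are added by $\Add(\gamma,1)$, which preserves cofinalities and GCH. Otherwise let $\sigma=\sup(I\cap(\mu+1))$. All $\mu$-sequences of ordinals are added by $\PP_{\sigma+1}$, which has a dense subset of size at most $\sigma^+$.

If a regular $\theta>\mu$ acquires cofinality $\mu$, then $\theta\leq\sigma^+$. So $\mu=\sigma$ is regular, $\sigma\in I$ and $\theta=\sigma^+$. This contradicts Lemma \ref{basic}(a) and the hypothesis.

The equality $2^\mu=\mu^+$ in $V^*$ follows by counting names if $\mu>\sigma$, and from Lemma \ref{basic}(a) and the hypothesis if $\mu=\sigma\in I$. If $\mu=\sigma$ is singular, it remains a strong limit, and all $\cf\sigma$-sequences are added by a poset of size less than $\sigma$. Hence $2^\sigma=\sigma^{\cf\sigma}=\sigma^+$.
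\end{proof}

Let $U\in V$ be a normal measure on $\kappa>\gamma$, and write $j=j_U$ and $G=G_\kappa$. The first $\kappa$ stages of $j(\PP_\kappa)$ form $\PP_\kappa$. Let $\QQ^U\in M_U[G]$ be the poset that $j(\PP_\kappa)$ uses at stage $\kappa$. By Lemma \ref{basic}(a), $M_U[G]$ and $V[G]$ have the same $H(\kappa^+)$.

\begin{lemma}\label{lift}
Suppose $h\in V^*$ is $\QQ^U$-generic over $M_U[G]$.
\begin{enumerate}
\item[(a)] Exactly one $j(\PP_\kappa)$-generic filter $H$ over $M_U$ contains $j[G]$ and begins with $G*h$. It belongs to $V[G][h]$.
\item[(b)] Let $j_h:V[G]\to M_U[H]$ be the resulting lift of $j$, and let
\[
U_h=\{A\in\mathcal P(\kappa)^{V[G]}:\kappa\in j_h(A)\}.
\]
Then $U_h$ belongs to every inner model of $V^*$ which has $U$, $H(\kappa^+)^V$, $\PP_\kappa$, $G$ and $h$ as elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $q\in\PP_\kappa$ we have $j(q)\res\kappa=q$, and $j(q)$ is trivial at $\kappa$ because $\supp(q)$ misses a club. Let $H$ be generated by the conditions $r\cat j(q)$, where $q\in G$, $r\in G*h$ and $r\leq j(q)\res(\kappa+1)$. These form a directed set, and every filter as in (a) contains them. So it suffices to show that $H$ is generic. A dense open set $D\in M_U$ is $j(\langle D_i:i<\kappa\rangle)(\kappa)$ for some dense open sets $D_i$. Take $q\in G$ as in Lemma \ref{fusion}. Since $j(\langle\xi_i:i<\kappa\rangle)(\kappa)=\kappa$, the set of $r$ with $r\cat j(q)\in D$ is dense below $j(q)\res(\kappa+1)$, and so it meets $G*h$.

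(b) We show that $U_h$ is generated by the sets
\[
A(B,f)=\{\alpha\in B: f(\alpha)^{G_\alpha}\in g_\alpha\},
\]
where $B\in U$, $f:\kappa\to V_\kappa$ is in $V$, each $f(\alpha)$ is a $\PP_\alpha$-name, and $([f]_U)^G\in h$. This family can be computed from the listed parameters, and so can $\mathcal P(\kappa)^{V[G]}$.

Each $A(B,f)$ belongs to $U_h$ by the definition of $j_h$. Conversely let $\dot A^G\in U_h$. Some $r\cat j(q)$ as above forces $\kappa\in j(\dot A)$. After strengthening $q$ we may assume $r=(q,[f]_U)$. By \L o\'s's theorem,
\[
B=\{\alpha\notin\supp(q):(q\res\alpha,f(\alpha))\cat q\Vdash\alpha\in\dot A\}\in U.
\]
For $\alpha\in A(B,f)$ the displayed condition is in $G$. Thus $A(B,f)\subseteq\dot A^G$.
\end{proof}

\begin{lemma}\label{all}
Let $\kappa>\gamma$, and suppose that stage $\kappa$ adds no $\kappa$-sequences of ordinals. Then the normal measures on $\kappa$ in $V^*$ are exactly the $U_h$ of Lemma \ref{lift}. Moreover, each such measure $W$ can be written as $U_h$ in such a way that:
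\begin{enumerate}
\item[(a)] $U=W\cap V$ and $j_W\res V[G]=j_h$;
\item[(b)] $M_W\cap V=M_U$, where $M_W$ is the ultrapower of $V^*$;
\item[(c)] $M_U[G][h]\subseteq M_W$, and these models have the same subsets of $\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
$V[G]$ is closed under $\kappa$-sequences in $V^*$, so each $U_h$ is a normal measure in $V^*$.

Let $W$ be a normal measure on $\kappa$ in $V^*$. By Theorem \ref{gap}, $U=W\cap V$ is a normal measure in $V$, and $j_W\res V$ maps $V$ elementarily into $\bar M=M_W\cap V$. Define the elementary map $k:M_U\to\bar M$ by $k(j_U(f)(\kappa))=j_W(f)(\kappa)$. It fixes every subset of $\kappa$. As $\bar M\subseteq V$, it also fixes $\mathcal P(\kappa)^V$. Hence $k(y)=k[y]$ whenever $M_U\models|y|\leq2^\kappa$.

Every ordinal is $j_W(f)(\kappa)$ for some $f:\kappa\to On$ in $V[G]$. With $\Phi$ as in Lemma \ref{basic}(b), this ordinal belongs to $j_W(\Phi)(\kappa)=k(j_U(\Phi)(\kappa))$, and hence to the range of $k$. So $k$ is the identity, $\bar M=M_U$ and $j_W\res V=j_U$.

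Now $j_W(G)$ is generic over $M_U$ and contains $j_U[G]$. It therefore begins with $G*h$ for some $h$, and by Lemma \ref{lift}(a), $j_W\res V[G]=j_h$. Thus $W=U_h$. Finally $M_W=M_U[j_W(G_\Omega)]$ is an extension of $M_U[G][h]$ by a forcing which is $\kappa^{++}$-closed there. This gives (c).
\end{proof}

\section{Coherent splittings}\label{split}

\begin{definition}
A \emph{splitting} of an inaccessible cardinal $\alpha$ is a family
\[
E=\langle E(t,\beta,i):t<\alpha,\ \beta<\alpha^+,\ i<2\rangle
\]
of pairwise disjoint stationary subsets of $\{\delta<\alpha^+:\cf\delta=\alpha\}$ with $\min E(t,\beta,i)>\beta$. A \emph{coherent splitting} of a measurable cardinal $\kappa$ assigns a splitting $E_\alpha$ to each inaccessible $\alpha\leq\kappa$, in such a way that $[\alpha\mapsto E_\alpha]_U=E_\kappa$ for every normal measure $U$ on $\kappa$.
\end{definition}

To obtain a coherent splitting it is enough to find a splitting $E$ of $\kappa$ and a single function which represents $E$ in all normal ultrapowers. Indeed $E$ is a splitting in each $M_U$, so the values of the function which are not splittings can be replaced by arbitrary splittings.

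\begin{lemma}\label{linear}
Assume GCH. If $\kappa$ carries exactly one normal measure of order $0$, then $\kappa$ has a coherent splitting.
\end{lemma}

\begin{proof}
Let $U_0$ be this measure. We first find a splitting of $\kappa$ that belongs to $M_{U_0}$, by a diagonal argument going back to Sierpi\'nski. In $M_{U_0}$, list the functions from $\kappa$ to $\kappa^+$ as $\langle b_\xi:\xi<\kappa^+\rangle$. For each $\delta<\kappa^+$ of cofinality $\kappa$ choose there a surjection $\sigma_\delta:\kappa\to\delta$. For $\eta<\kappa$ put $e_\eta(\delta)=b_{\sigma_\delta(\eta)}(\eta)$.

For some $\eta$, all the sets $e_\eta^{-1}\{\zeta\}$, $\zeta<\kappa^+$, are stationary in $V$. Otherwise choose $b:\kappa\to\kappa^+$ such that each $e_\eta^{-1}\{b(\eta)\}$ is nonstationary. Then $b\in M_{U_0}$, say $b=b_\xi$. If $\delta>\xi$ has cofinality $\kappa$ and $\sigma_\delta(\eta)=\xi$, then $e_\eta(\delta)=b(\eta)$. So $\kappa$ nonstationary sets cover a stationary subset of $\kappa^+$, which is impossible. Reindexing the fibers of a suitable $e_\eta$ and removing initial segments, we get a splitting $E\in M_{U_0}$.

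Write $E=[f]_{U_0}$ with $f:\kappa\to V_\kappa$. If $\alpha$ is not measurable, let $f'(\alpha)=f(\alpha)$. Otherwise let $f'(\alpha)=[f\res\alpha]_{U^\alpha}$, where $U^\alpha$ is some normal measure on $\alpha$ of order $0$. Then $[f']_{U_0}=E$. If $U\neq U_0$, then $\kappa$ is measurable in $M_U$, and $U_0$ is its only measure of order $0$ there. So $[f']_U=[f]_{U_0}=E$.
\end{proof}

In an arbitrary model we force a coherent splitting, by making a splitting definable over $H(\kappa^+)$ from a parameter. For this we use a variant of almost disjoint coding; see \cite{luecke} for related codings.

Let $\alpha$ be inaccessible and $X\subseteq{}^\alpha2$. A condition in $\CC(X)$ is a tuple $p=(\eta,z,\langle c_x:x\in u\rangle)$ such that:
\begin{itemize}
\item $\eta<\alpha$, $z:{}^{\leq\eta}2\to2$, and $u\subseteq X$ has size less than $\alpha$;
\item each $c_x$ is a closed subset of $\eta+1$, and $z(x\res\beta)=1$ for all $\beta\in c_x$.
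\end{itemize}
We let $p'\leq p$ if $z'\supseteq z$, $u'\supseteq u$, and $c'_x\cap(\eta+1)=c_x$ for $x\in u$. We call $\eta$ the \emph{height} and $u$ the \emph{domain} of $p$. A generic filter gives a function $z:{}^{<\alpha}2\to2$ and clubs $C_x\subseteq\alpha$ for $x\in X$.

\begin{lemma}\label{coding}
$\CC(X)$ is $\alpha$-closed and $\alpha^+$-c.c. In the extension,
\[
X=\{x\in{}^\alpha2:\{\beta<\alpha:z(x\res\beta)=1\}\text{ contains a club}\}.
\]
\end{lemma}

\begin{proof}
To find a lower bound of a descending sequence of length less than $\alpha$, take unions. If the supremum $\eta$ of the heights is not attained, let $z$ be $1$ on ${}^\eta2$ and add $\eta$ to every $c_x$. The domain of this lower bound is the union of the domains. Two conditions with the same $z$ which agree on their common domain are compatible, so the chain condition follows from the $\Delta$-system lemma.

The clubs $C_x$ give one inclusion. For the other, let $p_0$ force that $\dot x\in{}^\alpha2\setminus X$ and that $\dot D$ is a club. Choose $p_{n+1}\leq p_n$ and an ordinal $\zeta_n$ strictly between their heights such that $p_{n+1}$ forces $\zeta_n\in\dot D$ and decides $\dot x\res\zeta_n$, with a value different from $y\res\zeta_n$ for all $y$ in the domain of $p_n$. Let $\eta=\sup_n\zeta_n$, and let $w\in{}^\eta2$ be the union of the decided values. Form the lower bound as above, but with $z(w)=0$. It is a condition, because $w\neq y\res\eta$ for all $y$ in its domain. It forces $\eta\in\dot D$ and $z(\dot x\res\eta)=0$.
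\end{proof}

\begin{proposition}\label{prep}
For every infinite regular $\gamma$ and every $\Omega>\gamma$ there is a $\gamma$-iteration of length $\Omega$ with the following property. If $\kappa\in(\gamma,\Omega)$ is measurable in $V$, then in $V^*$ it has Mitchell order at least $o(\kappa)^V$ and has a coherent splitting. If GCH holds, the iteration preserves cofinalities and GCH.
\end{proposition}

\begin{proof}
At stage $\alpha\in I$ we force in two steps. First we add a surjection $e:\alpha^+\to H(\alpha^+)$ by initial segments. This is $\alpha^+$-closed and forces $2^\alpha=\alpha^+$. The sets
\[
E(t,\beta,i)=\{\delta\in(\beta,\alpha^+):\cf\delta=\alpha,\ e(\delta)=(t,\beta,i)\}
\]
form a splitting. Indeed, given a name for a club, the union of a suitable descending $\alpha$-sequence of conditions has a domain $\delta$ of cofinality $\alpha$ which it forces into the club, and we can then choose $e(\delta)$ freely.

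Second, we force with $\CC(X)$, where $X$ is the set of all $x\in{}^\alpha2$ which code a pair $(\delta,e(\delta))$, in the usual coding of $H(\alpha^+)$ by well-founded relations on $\alpha$. We use only conditions whose second coordinate is a check name, so the two steps form an $\alpha$-closed poset contained in $H(\alpha^+)$ and definable over it. By the chain condition, $E$ remains a splitting and $2^\alpha=\alpha^+$ still holds. So Lemma \ref{gch} applies under GCH.

Let $\kappa\in(\gamma,\Omega)$ be measurable in $V$, and let $e,E,X,z$ be the objects of stage $\kappa$. Later stages add no subsets of $\kappa^+$. By Lemma \ref{coding}, in $V^*$ the set $X$, and hence $e$ and $E$, are definable over $H(\kappa^+)$ from $z$. Let $f(\alpha)$ be the object that the definition of $E$ gives over $H(\alpha^+)$ from $z\res{}^{<\alpha}2$. Then $[f]_W=E$ for every normal measure $W$ on $\kappa$ in $V^*$. It remains to show that the Mitchell order of $\kappa$ has not dropped.

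\medskip\noindent\emph{Claim. Every normal measure $U\in V$ on $\kappa$ extends to a normal measure in $V^*$.}

\smallskip
Write $G=G_\kappa$ and $N=V[G][e]$, and let $g$ be the generic for $\CC=\CC(X)$. Since $M_U[G]$ and $V[G]$ have the same $H(\kappa^+)$, we have $\QQ^U=\QQ_\kappa$. By Lemma \ref{lift} with $h=e*g$, in $N[g]$ the embedding $j_U$ lifts to $j:V[G]\to M_U[H]$. The forcing which adds $e$ is $\kappa^+$-closed in $V[G]$, and every element of $M_U[H]$ has the form $j(f)(\kappa)$. So the pointwise image of its generic generates a generic filter, and $j$ lifts further to $j:N\to M'=M_U[H][j(e)]$. Every element of $M'$ is $j(f)(\kappa)$ for some $f\in N$.

The model $M'$ is closed under $\kappa$-sequences in $N[g]$. To see this, let $\langle f_i:i<\kappa\rangle\in N[g]$ be a sequence of functions from $N$. By the chain condition there are $\langle f'_i:i<\kappa\rangle\in N$ and $\rho:\kappa\to\kappa$ in $N[g]$ with $f_i=f'_{\rho(i)}$. The function $\rho$ has a $\CC$-name in $H(\kappa^+)^N\subseteq M_U[G]$, so $\rho\in M'$. Also $\langle j(f_i')(\kappa):i<\kappa\rangle\in M'$. Hence $\langle j(f_i)(\kappa):i<\kappa\rangle\in M'$.

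We now build a generic for $j(\CC)$ using partial master conditions, a method due to Magidor (see \cite{handbook}). Let $K\in N[g]$ be the set of $q\in j(\CC)$ of height at least $\kappa$ such that:
\begin{itemize}
\item $z^q$ extends $z$ and is constantly $1$ on ${}^\kappa2$;
\item $c^q_{j(x)}\cap\kappa=C_x$ whenever $x\in X$ and $j(x)$ is in the domain of $q$.
\end{itemize}
The set $K$ is nonempty. By the closure of $M'$ and the description of lower bounds in Lemma \ref{coding}, descending sequences in $K$ of length less than $\kappa^+$ have lower bounds in $K$.

Let $q\in K$ and let $A\in M'$ be a maximal antichain of $j(\CC)$. We find an extension of $q$ in $K$ which lies below a member of $A$. Write $A=j(f)(\kappa)$, where $f\in N$ maps $\kappa$ to maximal antichains of $\CC$. Let $Y\subseteq X$ be the union of the domains of all conditions in all the $f(\alpha)$. Then $|Y|\leq\kappa$, and all members of $A$ have domain contained in $j(Y)$. For each $x\in Y$ such that $j(x)$ is not in the domain of $q$, add the coordinate $j(x)$ with value $C_x\cup\{\kappa\}$. By the closure of $M'$ this gives a condition $q_1\in K$. Take $q_2\leq q_1$ below some $a\in A$, and delete from $q_2$ all coordinates which are neither in the domain of $q_1$ nor in $j(Y)$. The result $q_3$ still extends $q_1$ and $a$. If $x\in X$ and $j(x)\in j(Y)$, then $j(x)$ is already in the domain of $q_1$. Hence $q_3\in K$.

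There are only $\kappa^+$ such functions $f$ in $N$. So in $N[g]$ there is a descending $\kappa^+$-sequence in $K$ which generates a $j(\CC)$-generic filter over $M'$. Let $p\in g$ have domain $u$. By genericity the domain of some member of the sequence contains $j(u)=j[u]$, and by the definition of $K$ this member extends $j(p)$. Thus $j$ lifts to $N[g]$ inside $N[g]$. The derived normal measure extends $U$, and it remains a normal measure in $V^*$. This proves the claim.

\medskip
Write $o^*$ for the Mitchell order in $V^*$. We show $o^*(\kappa)\geq o(\kappa)$ by induction on $\kappa\in(\gamma,\Omega)$. If $W\supseteq U$ is as in the claim, then
\[
o^*(W)=[\alpha\mapsto o^*(\alpha)]_W\geq[\alpha\mapsto o(\alpha)]_W\geq[\alpha\mapsto o(\alpha)]_U=o(U).
\]
The second inequality holds because $[f]_U\mapsto[f]_W$ is order preserving on the ordinals.
\end{proof}

\section{Controlling the Mitchell order}\label{order}

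We will attach to each point $t$ of an order $S$ a club $C_t\subseteq\kappa^+$ which is the only club of its kind. The ultrapower by a measure labelled $s$ will contain $C_t$ exactly when $t\leq s$.

Let $E$ be a splitting of $\alpha$ and let $t<\alpha$. A closed set $c\subseteq\alpha^+$, with characteristic function $\chi_c$, is \emph{$t$-coding} if
\[
c\cap E(t,\beta,\chi_c(\beta))=\emptyset\quad\text{for all }\beta<\alpha^+.
\]
Since $\min E(t,\beta,i)>\beta$, this property passes to the initial segments $c\cap(\delta+1)$. It is also preserved when a new largest point of cofinality different from $\alpha$ is added.

For $a\subseteq\alpha$, a condition in $\RR(E,a)$ is a pair $(\delta,\langle c_t:t\in a\rangle)$, where $\delta<\alpha^+$ is its height and each $c_t\subseteq\delta+1$ is $t$-coding. An extension has height at least $\delta$ and satisfies $c_t'\cap(\delta+1)=c_t$ for all $t\in a$. A generic filter gives $t$-coding clubs $C_t$, $t\in a$, and is determined by them. For $b\subseteq a$ in the ground model, restriction to $b$ is a projection, so $\langle C_t:t\in b\rangle$ is generic for $\RR(E,b)$. This is the self-coding of \cite{fm}, with many coordinates.

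\begin{lemma}\label{rigid}
$\RR(E,a)$ is $\alpha$-closed and adds no $\alpha$-sequences of ordinals. In the extension, $C_t$ is the only $t$-coding club if $t\in a$, and there is no $t$-coding club if $t\in\alpha\setminus a$.
\end{lemma}

\begin{proof}
For closure, take unions, and if the supremum of the heights is not attained, add it to every coordinate. It has cofinality less than $\alpha$.

Say that a condition $p$ \emph{spares} $(t,\beta,i)$ if its height is at least $\beta$, and either $t\notin a$ or $i\neq\chi_{c^p_t}(\beta)$. Every condition spares some triple. Suppose $p$ spares $(t,\beta,i)$. Let $\dot f$ name an $\alpha$-sequence of ordinals and let $\dot D$ name a club in $\alpha^+$. Take $\mathcal N\prec H(\theta)$ of size $\alpha$ which contains these objects, is closed under sequences of length less than $\alpha$, and satisfies $\delta=\mathcal N\cap\alpha^+\in E(t,\beta,i)$. Build a descending $\alpha$-sequence of conditions of $\mathcal N$ below $p$ which meets all dense open sets in $\mathcal N$. The heights are cofinal in $\delta$. Take unions and add $\delta$ to every coordinate. The only member of $E$ containing $\delta$ is $E(t,\beta,i)$, so the result is a condition. It decides $\dot f$ and forces $\delta\in\dot D$.

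Thus no $\alpha$-sequences are added, and $E(t,\beta,i)$ remains stationary unless $t\in a$ and $i=\chi_{C_t}(\beta)$. If $C$ is a $t$-coding club in the extension, then $E(t,\beta,\chi_C(\beta))$ is nonstationary for all $\beta$. Hence $t\in a$ and $C=C_t$.
\end{proof}

\begin{theorem}\label{fiber}
Let $\gamma$ be an infinite regular cardinal, and let $\kappa_0<\kappa_1<\cdots$ be a finite or $\omega$-sequence of measurable cardinals above $\gamma$, each with a coherent splitting. Let $S_n$ be a well-founded order with $|S_n|\leq\kappa_n$ and $\rk(S_n)\leq o(\kappa_n)$. Then there is a $\gamma$-iteration such that the following hold in $V^*$ for every $n$, where $\kappa=\kappa_n$ and $S=S_n$.
\begin{enumerate}
\item The normal measures on $\kappa$ can be listed without repetition as $U_s$, where $U\in\lhd(\kappa)^V$, $s\in S$ and $\rk_S(s)=o(U)^V$.
\item $U'_{s'}\lhd U_s$ if and only if $U'\lhd U$ in $V$ and $s'<_Ss$.
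\item $\kappa$ represents $S$.
\end{enumerate}
If GCH holds, the iteration preserves cofinalities and GCH.
\end{theorem}

\begin{proof}
We describe the stages in $(\kappa_{n-1},\kappa_n]$, where $\kappa_{-1}=\gamma$. Write $\kappa=\kappa_n$ and $S=S_n$, and let $\langle E_\alpha\rangle$ be a coherent splitting of $\kappa$. We may assume that the underlying set of $S$ is contained in $\kappa\setminus\{0\}$. Put
\[
a(s)=\{t\in S:t\leq_Ss\}\quad\text{for }s\in S,\qquad a(0)=\{0\}.
\]
For $\alpha\in I\cap(\kappa_{n-1},\kappa)$ define in $V$ the set of labels
\[
L_\alpha=\{0\}\cup\{s\in S\cap\alpha:\rk_{S\cap\alpha}(s)=o(\alpha)\}.
\]
By Lemma \ref{basic}, $E_\alpha$ is still a splitting in $V[G_\alpha]$. There let $\QQ_\alpha$ be the lottery sum of the posets $\RR(E_\alpha,a(s)\cap\alpha)$, $s\in L_\alpha$. That is, the generic picks a label $\ell(\alpha)\in L_\alpha$ and then forces with the corresponding poset. For all other $\alpha<\kappa$ put $\ell(\alpha)=0$. At $\kappa$ itself we use
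\[
\QQ_\kappa=\RR(E_\kappa,S).
\]
This is a $\gamma$-iteration. By Lemma \ref{rigid}, Lemma \ref{all} applies at $\kappa$, and Lemma \ref{gch} applies under GCH. Write $G=G_\kappa$, and let $\langle C_t:t\in S\rangle$ be the clubs added at stage $\kappa$.

(1) Let $U\in\lhd(\kappa)^V$. We have $j_U(S)\cap\kappa=S$ as an order, $o(\kappa)^{M_U}=o(U)$, and $[\alpha\mapsto E_\alpha]_U=E_\kappa$. Also $M_U[G]$ and $V[G]$ have the same $H(\kappa^+)$. Therefore $\QQ^U$ is the lottery sum of the posets $\RR(E_\kappa,a(s))$ of $V[G]$, where $s=0$ or $\rk_S(s)=o(U)$.

If $s\in S$ has rank $o(U)$, the label $s$ and the clubs $\langle C_t:t\in a(s)\rangle$ determine a filter $h_s\subseteq\QQ^U$. It is generic over $V[G]$, and so over $M_U[G]$. Conversely let $h\in V^*$ be $\QQ^U$-generic over $M_U[G]$, with label $s$. It gives a $t$-coding club in $\kappa^+$ for each $t\in a(s)$, and these clubs lie in $V[G_{\kappa+1}]$. Since $0\notin S$, Lemma \ref{rigid} shows that $s\neq0$ and $h=h_s$.

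Put $U_s=U_{h_s}$. By Lemma \ref{all}, these are exactly the normal measures on $\kappa$ in $V^*$. We have
\begin{equation}\label{label}
U_s\cap V=U\quad\text{and}\quad\{\alpha<\kappa:\ell(\alpha)=s\}\in U_s,
\end{equation}
so there are no repetitions. In particular, clauses (a)--(c) of Lemma \ref{all} hold for $W=U_s$ with $h=h_s$.

(2) Let $W=U_s$ and $W'=U'_{s'}$. Suppose $U'\lhd U$ and $s'<_Ss$. Then $U'\in M_U$. Since $a(s')\subseteq a(s)$, we also have $h_{s'}\in M_U[G][h_s]$. By Lemma \ref{lift}(b), $W'\in M_U[G][h_s]\subseteq M_W$.

Conversely suppose $W'\in M_W$. Then
\[
U'=W'\cap\mathcal P(\kappa)^{M_U}\in M_W\cap V=M_U.
\]
So $U'\lhd U$, and in particular $\rk_S(s')<\rk_S(s)$. By Lemma \ref{all}(c) for $W'$, the club $C_{s'}$ belongs to $M_{W'}$. By \eqref{down} it belongs to $M_W$. By Lemma \ref{all}(c) for $W$,
\[
C_{s'}\in M_U[G][h_s]\subseteq V[G][\langle C_t:t\in a(s)\rangle].
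\]
The last model is an extension of $V[G]$ by $\RR(E_\kappa,a(s))$, and it contains an $s'$-coding club. Lemma \ref{rigid} gives $s'\in a(s)$. As the ranks differ, $s'<_Ss$.

(3) Let $\pi(U_s)=s$. This map is onto because $\rk(S)\leq o(\kappa)^V$, and it preserves the order by (2). Given $U_s$ and $s'<_Ss$, we have $\rk_S(s')<o(U)$. As $\lhd$ is transitive, some $U'\lhd U$ has $o(U')=\rk_S(s')$, and then $U'_{s'}\lhd U_s$. So $\pi$ is a bounded morphism. By \eqref{label}, $\pi$ and $\ell$ witness that $\kappa$ represents $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mitchellthm}]
By linearity there is exactly one normal measure on $\kappa$ of each order below $o(\kappa)$. By Lemma \ref{linear}, $\kappa$ has a coherent splitting. Apply Theorem \ref{fiber} to $\kappa$ and $S$, with $\gamma=\omega$. The map $U_s\mapsto s$ is then a bijection. If $s'<_Ss$, the corresponding ground model measures satisfy $o(U')<o(U)$, hence $U'\lhd U$. By clause (2), the map is an isomorphism.
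\end{proof}

\section{Completeness of $\GL$ from finite Mitchell orders}\label{complete}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<n<\omega$ let $\kappa_n$ be the least cardinal with $o(\kappa_n)\geq n$. A measure of order $n$ concentrates on cardinals of order $n$, so this sequence is strictly increasing. Let $S_n$ be the disjoint union of one copy of each finite order of rank at most $n$. Then $S_n$ is countable and $\rk(S_n)=n$.

First force as in Proposition \ref{prep}, with $\gamma=\omega$ and $\Omega=\sup_n\kappa_n$. Each $\kappa_n$ now has a coherent splitting, and still $o(\kappa_n)\geq n$. Then force as in Theorem \ref{fiber}, again with $\gamma=\omega$. In the final model $\kappa_n$ represents $S_n$ for every $n$. Under GCH both steps preserve cofinalities and GCH.

Suppose $\GL\nvdash\varphi$. By Proposition \ref{seg}, $\neg\varphi$ is satisfiable in a finite $\GL$-frame, and hence in some $S_n$. By Lemma \ref{criterion}, $\varphi$ fails at an ordinal below $\kappa_n$ under some valuation on $\vM$.
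\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
The formula $\Box^n\bot$ is not a theorem of $\GL$, and it fails at $\kappa$ only if $o(\kappa)\geq n$. So (1) implies (2). By Theorem \ref{main}, (2) implies that (1) can be forced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
The proof of Theorem \ref{main} refutes every nontheorem of $\GL$ below $\sup_n\kappa_n$. This gives one direction.

For the other, we check by induction on $n$ that a $\gamma$-iteration with $\gamma=\omega$ creates no new cardinals of order at least $n$. If $o(\kappa)\geq n+1$ in $V^*$, some normal measure $W$ on $\kappa$ concentrates on ordinals of order at least $n$ in $V^*$, hence in $V$. By Theorem \ref{gap}, $W\cap V$ witnesses $o(\kappa)\geq n+1$ in $V$. So in the final model, $\Box^n\bot$ is valid on $(\alpha,\tau_M)$ whenever $\alpha\leq\kappa_n$.
\end{proof}

\section{Completeness of extensions of $\GL$}\label{ext}

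Theorem \ref{fiber} determines the Mitchell order exactly, and this lets us prescribe the logic of $\vM$.

\begin{theorem}\label{logics}
Assume GCH, and suppose that the measurable cardinals form a set. For $n<\omega$ let $S_n^+$ be a rooted $\GL$-frame of size less than the least measurable cardinal. Let $\kappa_0<\kappa_1<\cdots$ be measurable cardinals such that $\lhd(\kappa_n)$ is linear and $o(\kappa_n)\geq\rk(S_n)$. Then in a cofinality preserving extension, the logic of $\vM$ is the set of formulas valid in all the frames $S_n^+$.
\end{theorem}

\begin{proof}
Choose a double successor cardinal $\gamma$ below the least measurable such that, up to isomorphism, $\langle S_n:n<\omega\rangle\in H(\gamma)$. A $\gamma$-closed forcing adds no subsets of the frames, so it does not change their logics. By GCH it makes no cardinal $\leq\gamma$ measurable.

As in the proof of Theorem \ref{mitchellthm}, Lemma \ref{linear} and Theorem \ref{fiber} give a $\gamma$-iteration in whose extension $V_1$ we have $\FF_{\kappa_n}\simeq S_n^+$ for all $n$. In $V_1$, call $\alpha$ \emph{good} if $\FF_\alpha$ is isomorphic to a point-generated subframe of some $S_n^+$. Each $\kappa_n$ is good, and so is every non-measurable ordinal. If $\alpha$ is good and $U$ is a normal measure on $\alpha$, then $\alpha$ is good in $M_U$. This is because $(\FF_\alpha)^{M_U}$ is isomorphic to the subframe of $\FF_\alpha$ generated by $U$, and $M_U$ is closed under $\alpha$-sequences.

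We destroy the remaining measurable cardinals by a second $\gamma$-iteration, which is trivial at good $\alpha>0$. At the other $\alpha$ it is the standard forcing for a slim Kurepa family. A condition consists of an infinite $\eta<\alpha$, sets $\mathcal A_\beta\subseteq\mathcal P(\beta)$ for $\omega\leq\beta\leq\eta$, and sets $b_i\subseteq\eta$ for $i\in u$, such that
\[
u\subseteq\alpha^+,\quad|u|\leq|\eta|,\quad\emptyset\in\mathcal A_\beta,\quad|\mathcal A_\beta|\leq|\beta|,\quad b_i\cap\beta\in\mathcal A_\beta .
\]
A proper extension increases $\eta$, keeps the old $\mathcal A_\beta$, may enlarge $u$, and agrees with each old $b_i$ below the old $\eta$. The length of a strictly descending sequence of limit length is at most the supremum of its heights, so taking unions shows that the forcing is $\alpha$-closed. It has size $\alpha^+$ and is $\alpha^+$-c.c.\ by the $\Delta$-system lemma, so Lemma \ref{gch} applies. It adds $\alpha^+$ distinct sets $b\subseteq\alpha$ with $b\cap\beta\in\mathcal A_\beta$ for all infinite $\beta<\alpha$. If $W$ were a normal measure on $\alpha$ in the final model, all these sets would belong to $[\beta\mapsto\mathcal A_\beta]_W$, which has size at most $\alpha$. So $\alpha$ is no longer measurable.

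By Theorem \ref{gap} there are no new measurable cardinals. If $\alpha$ is good and measurable, then $\QQ^U$ is trivial for every normal measure $U\in V_1$ on $\alpha$. By Lemma \ref{all}, $W\mapsto W\cap V_1$ is a bijection between the new and the old normal measures on $\alpha$. It preserves $\lhd$ by Lemma \ref{all}(b), and its inverse does so by Lemma \ref{lift}(b). Thus in the final model every $\FF_\alpha$ is isomorphic to a point-generated subframe of some $S_n^+$, and $\FF_{\kappa_n}\simeq S_n^+$.

By Lemma \ref{truth}, a formula valid in all the $S_n^+$ belongs to the logic of $\vM$. Conversely $|\FF_{\kappa_n}|<\kappa_n$, so all subsets of $\FF_{\kappa_n}$ are induced. By Lemma \ref{truth} again, the logic of $\vM$ is valid in $\FF_{\kappa_n}$.
\end{proof}

Suppose that all finite Mitchell orders occur. Pass to a Mitchell model in which this is still true, and cut it at the first inaccessible above the supremum of a sequence of witnesses, if there is one. The resulting model satisfies the hypotheses of Theorem \ref{logics} for every sequence of finite frames. This gives the statement about the finite model property made in the introduction.

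When the Mitchell orders are small, Theorem \ref{logics} has a converse.

\begin{proposition}\label{converse}
Suppose $o(\kappa)<\kappa$ for every measurable $\kappa$. Then the logic of $\vM$ is the logic of countably many rooted $\GL$-frames. If every $o(\kappa)$ is below the least measurable cardinal, the frames can be taken to be smaller than that cardinal.
\end{proposition}

\begin{proof}
Let $\varphi$ fail at $\kappa$ under $\nu$. It suffices to find a suitable frame which refutes $\varphi$ and validates the logic of $\vM$. If $\kappa$ is not measurable, the one-point frame $\FF_\kappa$ will do. Otherwise define by recursion on $x\in\FF_\kappa$
\[
\tau(x)=\bigl(\{p:x\in\hat\nu(p)\},\ \{\tau(y):x\text{ sees }y\}\bigr).
\]
Let $T$ be the range of $\tau$, where $(P,Y)$ sees the members of $Y$. Then $T$ is a rooted $\GL$-frame, $\tau$ is a bounded morphism onto it, and $\varphi$ is refutable in $T$. Moreover $|T|$ is less than every inaccessible above $o(\kappa)$, so in particular $|T|<\kappa$.

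We have $\tau(x)=(P,Y)$ iff $P$ is the set of variables true at $x$, $x$ sees a point of $\tau^{-1}\{t\}$ for every $t\in Y$, and $x$ sees no point outside $\tau^{-1}[Y]$. The induced sets are closed under $\lozenge$ and under Boolean operations of length less than $\kappa$. By induction every fiber of $\tau$ is induced, and hence so is the preimage of every subset of $T$. So every valuation on $T$ pulls back to a valuation by induced sets. By Lemma \ref{truth}, $T$ validates the logic of $\vM$.
\end{proof}

\section{Concluding remarks}\label{concl}

As noted in \cite{gz}, $\GL$ is never strongly complete for $\vM$. Lemma \ref{truth} shows the obstruction: a set of formulas which holds at an ordinal also holds at a point of a $\GL$-frame. If $o(\kappa)\geq\omega_1$ for some $\kappa$, we can force this to be the only obstruction.

To do so, let $S$ be the disjoint union of all well-founded orders on subsets of $\omega$. It has size $2^{\aleph_0}$ and rank $\omega_1$. Apply Proposition \ref{prep} and Theorem \ref{fiber} with $\gamma=\omega_1$, so that no reals are added and $\kappa$ represents $S$. By the L\"owenheim-Skolem theorem, a set of formulas satisfiable in a $\GL$-frame is satisfiable in a countable one, and hence in $S$. By Lemma \ref{criterion}, in this extension a set of formulas is satisfiable on $\vM$ if and only if it is satisfiable in a $\GL$-frame.

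We do not know whether the assumption $o(\kappa)<\kappa$ is needed in Proposition \ref{converse}.

\begin{question}
Is it consistent that the logic of $\vM$ is Kripke incomplete?
\end{question}

\end{document}
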